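\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\DF}{\mathcal{D}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{Edge-disjoint double rays in infinite graphs:\\ a short proof by mixed cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowler, Carmesin and Pott proved Andreae's conjecture that a graph with $n$ edge-disjoint double rays for every $n\in\N$ has infinitely many. We give a short proof, based on cuts that consist of both vertices and edges.
\end{abstract}

\section{Introduction}
A graph has \emph{arbitrarily many} edge-disjoint double rays if it has $n$ of them for each $n\in\N$. The families for different $n$ may be unrelated, so it is not clear how to obtain an infinite family from them. Halin solved the corresponding problem for vertex-disjoint rays~\cite{halin65} and for vertex-disjoint double rays~\cite{halin70}. The following statement was conjectured by Andreae in 1981~\cite{andreae81} and settled some thirty years later.

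\begin{theo}[Bowler, Carmesin and Pott~\cite{BCP}]\label{main}
If a graph contains $n$ edge-disjoint double rays for every $n\in\N$, then it contains infinitely many edge-disjoint double rays.
\end{theo}

Results of this type are known as ubiquity theorems; see~\cite{HH1} for recent references. The only earlier proof of Theorem~\ref{main} that we know of is the original one. It distinguishes four cases according to the ends of the graph, and relies on Halin's grid theorem and on Andreae's theorem about edge-disjoint rays with prescribed start vertices. In its hardest case, pieces of the given double rays are spliced together at a sequence of finite separators. A ray can cross a separator in many patterns, called shapes in~\cite{BCP}. Several Ramsey and diagonal arguments are used to make the shapes agree, and a parity argument then recovers rays from the spliced pieces.

The new idea here is to choose the separators so that the pieces fit automatically. We cut off finite sets from infinity by deleting $k$ vertices \emph{and a bounded number of edges}, and we minimise $k$, regardless of how large the bound on the edges becomes. A flow argument then gives many edge-disjoint systems of $k$ disjoint paths between consecutive cuts. Each system covers all $k$ vertices of both cuts, so any choice of one system per layer concatenates to $k$ disjoint rays. It remains only to join two of these rays by a path, which can be done within a single layer.

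Thus we need no ends, shapes, Ramsey or diagonal arguments, and neither the grid theorem nor Andreae's theorem. We use only textbook results: Halin's theorem on disjoint rays, K\"onig's infinity lemma and edge-colouring theorem, Menger's theorem, and the max-flow min-cut theorem.

Several ideas are taken over from~\cite{BCP}: building rays layer by layer, passing to a locally finite subgraph, the tree argument in Lemma~\ref{tree}, and joining rays at the expense of boundedly many others, as in Lemma~\ref{join}. Lemma~\ref{mixed} is a special case of a theorem of Egawa, Kaneko and Matsumoto~\cite{EKM}. We include proofs of all these ingredients.

Section~\ref{prelim} collects the tools. Section~\ref{known} treats graphs with infinitely many disjoint rays, and Section~\ref{remaining} treats all others. We close with a by-product of the proof and an open problem.

\section{Preliminaries}\label{prelim}
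We follow the notation of~\cite{diestel}. Graphs are simple; Theorem~\ref{main} for multigraphs follows by subdividing the edges. `Disjoint' means vertex-disjoint. An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last.

\begin{theo}[Halin~\cite{halin65}]\label{halin}
A graph with $n$ disjoint rays for every $n\in\N$ has infinitely many disjoint rays.
\end{theo}

\subsection{Enclosing a finite set}
Throughout this subsection, $H$ is a locally finite graph.

\begin{defi}
A set $S\sub V(H)$ is \emph{$(k,m)$-enclosed} if there are at most $k$ vertices and at most $m$ edges such that every ray of $H$ starting in $S$ contains one of them. (No set is $(-1,m)$-enclosed.)
\end{defi}

\begin{lem}\label{bounded}
If $H$ does not have infinitely many disjoint rays, then there is a $k$ such that every finite set $S\sub V(H)$ is $(k,0)$-enclosed.
\end{lem}
\begin{proof}
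By Theorem~\ref{halin} there is a $k$ such that $H$ has no $k+1$ disjoint rays. By the infinity lemma there is an $r$ such that $H$ has no $k+1$ disjoint paths of length $r$ starting in $S$. Apply Menger's theorem in the finite graph induced by the vertices at distance at most $r$ from $S$. It gives at most $k$ vertices separating $S$ from the vertices at distance exactly $r$. Every ray starting in $S$ contains one of them.
\end{proof}

\begin{lem}\label{inside}
If $S$ is finite and $(k,m)$-enclosed, then there are a finite vertex set $U\supseteq S$ and a set $F$ of at most $m$ edges such that at most $k$ vertices of $U$ have a neighbour outside $U$ in $H-F$.
\end{lem}
\begin{proof}
Let the vertex set $X$ and the edge set $F$ witness that $S$ is $(k,m)$-enclosed. The components of $H-F-X$ that meet $S$ are rayless and locally finite, hence finite. Let $U$ consist of their vertices and $X$.
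\end{proof}

\subsection{Edge-disjoint linkages}
Let $X$ and $Y$ be disjoint vertex sets, both of size $k\ge1$. An \emph{$X$--$Y$ linkage} is a union of $k$ disjoint $X$--$Y$ paths. We need the following case of the mixed Menger theorem of~\cite{EKM}, which we prove by a standard flow argument.

\begin{lem}\label{mixed}
Let $X$ and $Y$ be disjoint sets of $k$ vertices each in a finite graph $L$, and let $n\ge1$. Then $L$ contains $n$ edge-disjoint $X$--$Y$ linkages, or some set of fewer than $k$ vertices and fewer than $kn$ edges meets every $X$--$Y$ path.
\end{lem}
\begin{proof}
Give each vertex capacity $n$ and each edge capacity $1$. If the second alternative fails, then every set of vertices and edges meeting all $X$--$Y$ paths has capacity at least $kn$. By the integral max-flow min-cut theorem there are then $kn$ edge-disjoint $X$--$Y$ paths such that no vertex lies on more than $n$ of them. Each vertex of $X\cup Y$ must be an endvertex of exactly $n$ of these paths. Direct the paths from $X$ to $Y$, and add directed loops at each vertex outside $X\cup Y$ until its in-degree and out-degree equal $n$.

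Form a bipartite multigraph with a vertex $v^+$ for each $v\notin Y$, a vertex $v^-$ for each $v\notin X$, and an edge $u^+v^-$ for each arc from $u$ to $v$. It is $n$-regular, so by K\"onig's edge-colouring theorem it splits into $n$ perfect matchings. Each matching selects one arc out of every vertex not in $Y$ and one arc into every vertex not in $X$. Following these arcs from $X$ yields an $X$--$Y$ linkage, and the $n$ linkages so obtained are edge-disjoint.
\end{proof}

\section{A known case}\label{known}
The next argument is given in~\cite[Section~3]{BCP} for trees with infinitely many ends. We apply it to a spanning tree chosen to contain the given rays, which makes the grid theorem unnecessary.

\begin{lem}\label{tree}
A connected graph with infinitely many disjoint rays has infinitely many edge-disjoint double rays.
\end{lem}
\begin{proof}
Extend the union of the rays to a spanning tree $T$. Two of the rays and the path between them contain a double ray $D$. A third ray has a tail avoiding $D$; let $v$ be the vertex of $D$ closest in $T$ to that tail. Then $T-v$ has three distinct components $C_1,C_2,C_3$ containing rays. A ray avoiding $v$ meets at most one of them, so we may assume that infinitely many of our disjoint rays avoid both $C_1$ and $C_2$. Choose a double ray through $v$ with one tail in $C_1$ and one in $C_2$. It has no edge in the tree $T-C_1-C_2$, which still has infinitely many disjoint rays. So we can repeat the argument in that tree, and continue forever.
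\end{proof}

\section{The remaining case}\label{remaining}
In this section we establish the following lemma, from which Theorem~\ref{main} will follow at once.

\begin{lem}\label{thin}
Let $G$ be the union of a countable set $\DF$ of double rays, of which arbitrarily many are edge-disjoint. If $G$ does not have infinitely many disjoint rays, then it has infinitely many edge-disjoint double rays.
\end{lem}

Fix such $G$ and $\DF$.

\subsection{A locally finite subgraph and its cuts}\label{cuts}
Write $V(G)=\{v_1,v_2,\dots\}$ and $\DF=\{D_1,D_2,\dots\}$. Let $H$ be the spanning subgraph of $G$ with edge set
\[
\bigcup_{i\ge1}E\bigl(D_i-\{v_1,\dots,v_i\}\bigr).
\]
Then $H$ is locally finite and contains all but finitely many edges of each $D\in\DF$. For each $D\in\DF$ fix a finite subpath of positive length containing all edges of $D$ that are not in $H$, and call it the \emph{middle} of $D$.

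From now on, `enclosed' refers to $H$. By Lemma~\ref{bounded} we can make the following choice, on which the whole proof rests.
\begin{quote}
\emph{Let $k$ be minimal such that, for some $m$, every finite vertex set is $(k,m)$-enclosed. Fix such an $m$.}
\end{quote}
By minimality, for every $t$ there is a finite set that is not $(k-1,t)$-enclosed, and then neither is any of its supersets.

We define finite vertex sets $\emptyset=U_0\sub S_1\sub U_1\sub S_2\sub\cdots$ recursively. Given $U_{n-1}$, choose a set $\DF_n\sub\DF$ of $m+1$ edge-disjoint double rays that have no edge in the finite graph $G[U_{n-1}]$. Then choose a finite set $S_n$ such that
\begin{itemize}
\item[(a)] $S_n$ contains $U_{n-1}$ and all its neighbours in $H$;
\item[(b)] $S_n$ contains the vertices of the middle of every member of $\DF_n$;
\item[(c)] $S_n$ is not $\bigl(k-1,\;k(n+1)+2m\bigr)$-enclosed.
\end{itemize}
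As $S_n$ is $(k,m)$-enclosed, Lemma~\ref{inside} gives a finite set $U_n\supseteq S_n$ and a set $F_n$ of at most $m$ edges such that
\[
X_n=\{x\in U_n : x\text{ has a neighbour outside $U_n$ in }H-F_n\}
\]
has size at most $k$. This completes the recursion.

Every ray of $H$ starting in $S_n$ leaves $U_n$, and so meets $X_n\cup F_n$. Hence (c) gives $|X_n|=k$. By (a) we have $X_n\sub U_n\sm U_{n-1}$.

\subsection{Paths and linkages in the layers}
The \emph{$n$th layer} is the graph $G_n=G[U_n]-E(G[U_{n-1}])$. Distinct layers are edge-disjoint.

\begin{lem}\label{path}
Each layer $G_n$ contains a path between two distinct vertices of $X_n$. In particular, $k\ge2$.
\end{lem}
\begin{proof}
Some $D\in\DF_n$ avoids $F_n$. By (b) its middle lies in $G[U_n]$; extend the middle to a maximal subpath $P$ of $D$ in $G[U_n]$. The next edge of $D$ at either endvertex of $P$ lies in $H-F_n$ and leaves $U_n$. So both endvertices are in $X_n$. They are distinct because the middle has positive length, and $P\sub G_n$ by the choice of $\DF_n$.
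\end{proof}

For $n\ge2$ let $L_n=H[X_{n-1}\cup(U_n\sm U_{n-1})]$. An $X_{n-1}$--$X_n$ path in $L_n$ has only its first vertex in $U_{n-1}$, and therefore lies in $G_n$.

\begin{lem}\label{linkages}
For each $n\ge2$ there are $n$ edge-disjoint $X_{n-1}$--$X_n$ linkages in $L_n$.
\end{lem}
\begin{proof}
Let $R$ be a ray of $H$ that starts in $S_{n-1}$ and avoids $F_{n-1}\cup F_n$. Its last vertex in $U_{n-1}$ lies in $X_{n-1}$, and from there it cannot leave $U_n$ without first visiting $X_n$. So $R$ contains an $X_{n-1}$--$X_n$ path of $L_n$.

If the linkages do not exist, then by Lemma~\ref{mixed} some set of fewer than $k$ vertices and fewer than $kn$ edges meets all such paths. Adding $F_{n-1}\cup F_n$ to this set shows that $S_{n-1}$ is $(k-1,kn+2m)$-enclosed, contrary to (c).
\end{proof}

\subsection{From linkages to double rays}
The path from Lemma~\ref{path} might share edges with all the linkages in its layer. A simple variant of the connector argument in~\cite[Subsection~5.2]{BCP} repairs this.

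\begin{lem}\label{join}
Let $\LF$ be a non-empty set of edge-disjoint $X$--$Y$ linkages in a graph $K$. If $K$ has a path between two distinct vertices of $Y$, then it has a path between two distinct vertices of $Y$ that shares edges with at most two members of $\LF$.
\end{lem}
\begin{proof}
For $y\in Y$ let $T_y$ be the union of those paths of the linkages that end in $y$. By assumption $K$ has a path, possibly trivial, from $T_y$ to $T_z$ for some distinct $y,z\in Y$. Choose $y$, $z$ and such a path $P$ with $P$ as short as possible. No edge of $P$ lies in any $T_w$: since $w\ne y$ or $w\ne z$, the part of $P$ before or after that edge would be a shorter choice. Now add to $P$ a linkage path ending in $y$ that contains its first vertex, and a linkage path ending in $z$ that contains its last vertex. The union contains a $y$--$z$ path, which is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thin}]
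Let $n\ge2$. By Lemmas~\ref{path}, \ref{linkages} and~\ref{join}, the layer $G_n$ contains a path $Q_n$ between two distinct vertices of $X_n$ and $X_{n-1}$--$X_n$ linkages $\Lambda_{n,i}\sub L_n$, one for each of the $n-2$ indices $i$ with $2\le i<n$, such that these $n-1$ graphs are pairwise edge-disjoint. Since the layers are edge-disjoint, so are the graphs
\[
Q_i\cup\bigcup_{n>i}\Lambda_{n,i}\qquad(i\ge2).
\]
Each $\Lambda_{n,i}$ links all of $X_{n-1}$ to all of $X_n$, lies within $U_n$, and meets $U_{n-1}$ only in $X_{n-1}$. Hence $\bigcup_{n>i}\Lambda_{n,i}$ consists of $k$ disjoint rays, one starting at each vertex of $X_i$, which have no other vertices in $U_i$. The path $Q_i$ lies within $U_i$ and joins the start vertices of two of these rays, so it forms a double ray with them. This gives a double ray for each $i\ge2$, and these are edge-disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
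For each $n$ choose $n$ edge-disjoint double rays. Let $\DF$ be the set of all those chosen, and let $G$ be their union. Every component of $G$ contains a double ray, so we may assume that there are only finitely many components. If $G$ has infinitely many disjoint rays, then so does one of its components, and Lemma~\ref{tree} applies. Otherwise Lemma~\ref{thin} applies.
\end{proof}

\section{Outlook and open problems}
As in~\cite{BCP}, an \emph{$\ell$-ray} is a union of $\ell$ disjoint rays. The proof above shows that in locally finite graphs mixed cuts are the only obstruction to packing $\ell$-rays.

\begin{cor}\label{lrays}
For a locally finite graph $H$ and $\ell\ge1$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $H$ has arbitrarily many edge-disjoint $\ell$-rays.
\item[\rm(ii)] For every $m$, some finite vertex set is not $(\ell-1,m)$-enclosed.
\item[\rm(iii)] $H$ has infinitely many edge-disjoint $\ell$-rays.
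\end{itemize}
\end{cor}
\begin{proof}
Clearly (iii) implies (i). To deduce (ii) from (i), take the start vertices of $m+1$ edge-disjoint $\ell$-rays. Now assume (ii). If $H$ has infinitely many disjoint rays, then (iii) holds. Otherwise define $k$ as in Subsection~\ref{cuts}; by (ii) we have $k\ge\ell$. Carry out the recursion there, omitting $\DF_n$ and (b). Lemma~\ref{linkages} used neither of these, and concatenating its linkages gives infinitely many edge-disjoint $k$-rays.
\end{proof}

That (i) implies (iii), even without local finiteness, was already observed in~\cite[Section~6]{BCP}, with a sketch of a proof using shapes. That section also asks whether Theorem~\ref{main} holds for directed double rays; Hamann and Heuer~\cite{HH2} have recently given a counterexample. Another question raised there is not answered by our argument, and we know of no solution.

\begin{problem}[Bowler, Carmesin and Pott]
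Let $T$ be the tree consisting of two disjoint double rays and one edge between them. Must a graph with arbitrarily many edge-disjoint copies of $T$ have infinitely many?
\end{problem}

\end{document}
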